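\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\vac}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}

\title{\bf A short determination of the automorphism groups of the rank two
vertex operator algebras $V_L^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} For a positive definite even lattice $L$, let $V_L^+$ be the
subalgebra of the lattice VOA $V_L$ fixed by a lift of $-1$. Dong and Griess
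found $Aut(V_L^+)$ when $L$ has rank 2, and when $L$ has minimum norm at least 6.
We give a short proof of their theorem from the defining formulas for $V_L$.
It needs no classification of modules or idempotents, no fusion rules and no
computer algebra.

\tableofcontents

\section{Introduction}

This article concerns the automorphism groups of lattice type vertex operator
algebras (VOAs). The group of a lattice VOA $V_L$ was found in \cite{DN1}, and
that of the fixed point subalgebra $V_L^+$, for $L$ of rank 1, in \cite{DG1}.
Dong and Griess \cite{DG2} then treated $V_L^+$ for lattices without vectors of
norm 2 or 4, and for all lattices of rank 2. We reprove their result, which is
stated as Theorem \ref{main}. In rank 2 it says that, for all lattices but one,
$Aut(V_L^+)$ is generated by lifts of isometries and exponentials of degree 1
elements. The exceptional lattice has group $Sym_4\times\ZZ_2$.

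We know of two earlier proofs. The one in \cite{DG2} classifies idempotents in
several algebras, in one case by machine. For lattices with roots it uses
commutants and modules for affine algebras. Shimakura \cite{S1,S2} gave a method
for all even lattices, which goes much further than we do. It lets the group act
on the irreducible $V_L^+$-modules, and it rests on their classification
\cite{AD}, their fusion rules \cite{ADL}, a lifting theorem for simple current
extensions, and \cite{DN1}.

Our strategy starts, as in \cite{DG2}, from the subspace $S=M(1)_2^+$ of
quadratic expressions in the free bosons. There are three steps.

First, an automorphism which preserves $S$ is inherited from the lattice. This
is Lemma 3.3 of \cite{DG2}, and we keep the outline of its proof. The results
on $M(1)^+$ quoted there from \cite{DN2,AD} are replaced by an eigenvalue
argument, which splits a mode of $S$ into its terms $h(a)h'(b)$. These quadratic
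operators also appear in \cite{NS}.

Second, if $L$ has rank 2 and no roots, we recover $S$ from the traceless
degree 2 elements whose square is a multiple of the Virasoro element $\om$.
They form one plane, or three planes for the exceptional lattice. This
replaces all the work on idempotents. It is a homogeneous form of the use of
central charge 1 in \cite[Lemma 7.1]{DG2}, where $L$ has one pair of norm 4
vectors. The homogeneous equations are solved in a few lines for every lattice.

Third, if $L$ has a root $r$, then $r(-1)^2$ is, up to sign, the normally ordered
square of a degree 1 element. So, after multiplication by exponentials, an
automorphism fixes $S$ and the first step applies. For $A_1^2$ we keep the
reduction to a lattice VOA made in \cite{DG2}.

The extra automorphisms come from the octahedral group, as in \cite{DG1} and
\cite[Remark 6.3]{DG2}. The rank 1 case is quoted in \cite{DG2} from \cite{DG1};
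we prove it in an appendix. From VOA theory we assume only the basic identities
and the construction of $V_L$ and $O(\hat L)$ in \cite{FLM}. The formulas we use
are listed as (R1)--(R6) in Section \ref{rules}.

\section{Definitions and Notations}

\begin{nota}
Throughout, $L$ is a positive definite even lattice of rank $n\ge 1$ and
$H:=\CC\otimes L$. We write $L_m$ for the set of vectors of norm $2m$; the
elements of $L_1$ are the \emph{roots}. The symbols $A_1$, $A_1^2$, $A_2$ denote
root lattices.
\end{nota}

\begin{nota}
As in \cite{FLM}, $V_L=\bigoplus_{\al\in L}M(1)\otimes e^\al$, where $M(1)$ is the
polynomial algebra generated by the $h(-m)$, $h\in H$, $m>0$. We have
$[h(a),h'(b)]=a(h,h')\delta_{a+b,0}$. Each $M(1)\otimes e^\al$ is irreducible for
these operators, and $h(0)$ acts on it as $(h,\al)$. The cocycle $\ep$ is
bimultiplicative with $\ep(\al,\al)=(-1)^{(\al,\al)/2}$. We take $\ep=1$ if all
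norms are divisible by 4, and the product cocycle on $A_1^2$. The involution
$\theta$ negates each $h(-m)$ and sends $e^\al$ to $e^{-\al}$. Its fixed points
form $V:=V_L^+$, and $G:=Aut(V)$. Automorphisms fix $\om$ by definition.
\end{nota}

\begin{de}
The group $O(\hat L)\le Aut(V_L)$ is an extension of $O(L)$ by
$D:=Hom(L,\{\pm1\})$, and $\theta$ is central in it \cite{FLM}. A character
$\lambda\in D$ acts on $M(1)\otimes e^\al$ as $\lambda(\al)$, and a lift of
$g\in O(L)$ conjugates $h(m)$ to $(gh)(m)$. The \emph{inherited group} is
$I:=O(\hat L)/\langle\theta\rangle$, of shape $2^n.(O(L)/\{\pm1\})$. It acts
faithfully on $V$, so $D\le I\le G$. It is the LVOA${}^+$-group of \cite{DG2}.
\end{de}

\centerline{\bf List of Notations}
\medskip
\noindent
\begin{tabular}{ll}
$hh'$, $h^2$ & $h(-1)h'(-1)\vac$ and $h(-1)^2\vac$, for $h,h'\in H$\\
$L(m)$ & the Virasoro operator $\om_{m+1}$\\
$N$ & the subgroup of $G$ generated by all $\exp(x_0)$, $x\in V_1$\\
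$o(u)$ & the degree preserving mode $u_{{\rm wt}(u)-1}$\\
$S$ & $M(1)^+_2$, the span of all $hh'$\\
$v_\al$, $w_\al$ & $e^\al+e^{-\al}$ and $e^\al-e^{-\al}$\\
$V(\al)$ & $V\cap(M(1)\otimes e^\al+M(1)\otimes e^{-\al})$; thus $V(0)=M(1)^+$\\
$x\times y$ & $x_1y$, for $x,y\in V_2$
\end{tabular}

\begin{nota}\label{octa}
Let $U:=V_{\ZZ r}$, where $(r,r)=2$. This VOA is generated by
$U_1\cong sl(2,\CC)$, and exponentiation gives an action of $SO(3,\CC)$ on $U$.
Rescale $r(-1),v_r,w_r$ to an orthonormal basis $f_1,f_2,f_3$ of $U_1$. Let
$\Sigma\cong Sym_4$ be the group of signed permutation matrices of
determinant 1, and $E$ its diagonal four group. Then $E$ is generated by
$\theta={\rm diag}(-1,1,-1)$ and the nontrivial character
$\chi={\rm diag}(1,-1,-1)$ of $\ZZ r$. These two elements are conjugate in
$\Sigma$.
\end{nota}

\begin{thm}[Dong and Griess]\label{main}
{\rm (A)} If $L_1=L_2=\emptyset$, then $G=I$, unless $L$ has rank 1 and a
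generator of norm 8, in which case $G\cong Sym_3$.

{\rm (B)} Let $L$ have rank 2. Then one of the following holds.
\begin{enumerate}
\item $L_1=\emptyset$, $L\not\cong\sqrt2A_1^2$ and $G=I$.
\item $L\cong\sqrt2A_1^2$ and $G\cong Sym_4\times\ZZ_2$.
\item $L\cong A_1^2$, $V\cong V_{\sqrt2A_1^2}$ and
$G=NI\cong(\CC^\times)^2.Dih_8$.
\item $L\cong A_2$ and $G=N\cong PSL(2,\CC)$.
\item $L_1=\{\pm r\}$ and $G=ND$. This group is
$(\CC^\times\rtimes\ZZ_2)\times\ZZ_2$ if $\ZZ r$ is an orthogonal summand of
$L$, and $\CC^\times\rtimes\ZZ_2$ otherwise. The action on $\CC^\times$ is by
inversion.
\end{enumerate}
\end{thm}

\section{The group $Aut(V_L^+)$ when $L_1=L_2=\emptyset$}

In this section $n\ge2$, and $h_1,\dots,h_n$ is an orthonormal basis of $H$.
The three subsections hold for any such $L$; the hypothesis
$L_1=L_2=\emptyset$ enters only in Proposition \ref{hrank}.

\subsection{The modes of $S$}

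Let $\cA$ be the associative algebra of operators on $V_L$ generated by the
identity and the modes of the elements of $S$. It contains $L(0)$.

\begin{lem}\label{split}
Every $\cA$-submodule $W$ of $V_L$ is stable under $h(a)h'(b)$, for all
$h,h'\in H$ and all integers $a,b$ with $a+b\ne0$.
\end{lem}

\begin{proof}
Let $i\ne j$ and $d:=\frac12o(h_i^2)$. By (R1), $d$ is diagonal in the monomial
basis of $V_L$, so $W$ is spanned by eigenvectors of $d$. Let $w\in W$ have
eigenvalue $\mu$. For every integer $c$, the space $W$ contains the finite sum
\[
(h_ih_j)_{c+1}w=\sum_{a+b=c}h_i(a)h_j(b)w .
\]
The term indexed by $a$ lies in the $(\mu-a)$-eigenspace of $d$, so each term is
in $W$. Hence $W$ is stable under all $h_i(a)h_j(b)$ with $i\ne j$. For
$a+b\ne0$ it is then stable under
$[h_i(a)h_j(1),\,h_i(b)h_j(-1)]=h_i(a)h_i(b)$. Now use bilinearity.
\end{proof}

\begin{lem}\label{irr}
The summands of $V=\bigoplus_{\al\in L/\pm}V(\al)$ are irreducible and pairwise
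nonisomorphic $\cA$-modules. Hence they are the only irreducible submodules of
$V$.
\end{lem}

\begin{proof}
For $\al\ne0$, the map $1+\theta$ is an $\cA$-isomorphism from
$M(1)\otimes e^\al$ to $V(\al)$. On $M(1)\otimes e^\al$ we have
$h(a)\al(0)=(\al,\al)h(a)$, so by Lemma \ref{split} this module is irreducible.
A nonzero submodule of the space $V(0)$ of even polynomials is stable under
second derivatives, so it contains $\vac$. It is stable under multiplication by
quadratic monomials, so it is $V(0)$.

The lowest weight space of $V(\al)$ is $\CC v_\al$. On it $o(h^2)$ acts as
$(h,\al)^2$, and these numbers determine $\pm\al$.
\end{proof}

\subsection{The algebra $S$}

Identify $S$ with the symmetric $n\times n$ matrices by $h^2\mapsto2hh^T$. By
(R3), $p\times q=pq+qp$, and $\om$ is the identity matrix. The next lemma is
classical \cite{J}.

\begin{lem}\label{jordan}
Every automorphism $\si$ of the algebra $S$ has the form
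$h^2\mapsto(gh)^2$ for some $g\in O(H)$.
\end{lem}

\begin{proof}
The $\si(\frac12h_i^2)$ are $n$ nonzero symmetric idempotent matrices with
sum 1. By traces they have rank 1, so they are the projections onto the lines of
an orthonormal basis. We may therefore assume that $\si$ fixes each $h_i^2$. Then
$\si$ preserves the joint eigenspaces $\CC h_ih_j$ of the multiplications by these
elements. For $j>1$ we have $h_1h_j\times h_1h_j=h_1^2+h_j^2$, so
$\si(h_1h_j)=\pm h_1h_j$. Composing with sign changes of the $h_j$, we make all
these signs $+$. Finally $h_1h_i\times h_1h_j=h_ih_j$ for $1<i<j$, so $\si=1$.
\end{proof}

\subsection{The stabilizer of $S$}

\begin{lem}\label{stab}
Let $\si\in G$.

{\rm (i)} If $\si$ fixes $S$ pointwise, then $\si\in D$.

{\rm (ii)} If $\si S=S$, then $\si\in I$.
\end{lem}

\begin{proof}
(i) Since $\si$ commutes with $\cA$, Lemma \ref{irr} shows that it acts on
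$V(\al)$ as a scalar $\lambda(\al)=\lambda(-\al)$. By (R4), some product of
$v_\al$ and $v_\be$ has a nonzero component in $V(\al+\be)$. Hence
$\lambda(\al+\be)=\lambda(\al)\lambda(\be)$. In particular
$\lambda(\al)^2=\lambda(0)=1$, so $\lambda\in D$.

(ii) Let $g\in O(H)$ describe $\si|_S$, as in Lemma \ref{jordan}. Since $\si$
normalizes the action of $\cA$ on $V$, it permutes the $V(\al)$, and so permutes
the lines $\CC v_\al$. If $\si v_\al\in\CC v_\be$, then applying $\si$ to
$o(h^2)v_\al=(h,\al)^2v_\al$ gives $(gh,\be)^2=(h,\al)^2$ for all $h$. Thus
$g\al=\pm\be$, and $gL=L$. Multiply $\si$ by a lift of $g^{-1}$ and use (i).
\end{proof}

\begin{prop}\label{hrank}
If $n\ge2$ and $L_1=L_2=\emptyset$, then $G=I$.
\end{prop}

\begin{proof}
Here $V_2=S$, so Lemma \ref{stab}(ii) applies to every automorphism.
\end{proof}

\section{Lattices of rank 2}

In Sections 4 to 6, $n=2$.

\begin{lem}\label{lattices}
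{\rm (i)} If $L_1\ne\emptyset$, then $L\cong A_1^2$, or $L\cong A_2$, or $L_1$ is a
single pair $\{\pm r\}$.

{\rm (ii)} Let $L_1=\emptyset$ and $L_2=\{\pm\al_1,\dots,\pm\al_m\}$. For a suitable
choice of signs, one of the following holds.
\begin{itemize}
\item[{\rm (a)}] Either $m\le1$, or $m=2$ and $(\al_1,\al_2)=1$. The $\al_i^2$ are
linearly independent modulo $\CC\om$.
\item[{\rm (b)}] $L\cong\sqrt2A_1^2$, $m=2$ and $(\al_1,\al_2)=0$.
\item[{\rm (c)}] $L\cong\sqrt2A_2$, $m=3$ and $\al_1+\al_2+\al_3=0$.
\end{itemize}
In {\rm (b)} and {\rm (c)}, $\sum c_i\al_i^2\in\CC\om$ if and only if all $c_i$ are
equal.
\end{lem}

\begin{proof}
Two independent minimal vectors $\al,\be$ form a basis. Indeed, every lattice
vector is congruent modulo $\ZZ\al+\ZZ\be$ to some $x\al+y\be$ with
$|x|,|y|\le\frac12$, and this is shorter than $\al$, hence zero. Also
$|(\al,\be)|\le\frac12(\al,\al)$, since $\al\pm\be$ are no shorter than $\al$. So
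lines of minimal vectors meet at angles of at least $60^\circ$. This gives the
lists of lattices.

Take $h_1,h_2$ orthonormal in $\RR\otimes L$. If
$\al=2(\cos\phi\,h_1+\sin\phi\,h_2)$, then
\[
\al^2=4\om+2\cos2\phi\,(h_1^2-h_2^2)+2\sin2\phi\,(2h_1h_2).
\]
Thus squaring doubles angles modulo $\CC\om$. The images of the $\al_i^2$ are
independent in (a), opposite in (b), and at $120^\circ$ in (c).
\end{proof}

\section{$Aut(V_L^+)$, for $L_1=\emptyset$}

\subsection{Elements with scalar square}

\begin{nota}
Keep the notation of Lemma \ref{lattices}(ii) and put $y_i:=v_{\al_i}$, so that
$V_2=S\oplus\bigoplus_i\CC y_i$. Let $S_0$ be the plane of traceless matrices in
$S$, so that $S=\CC\om\oplus S_0$. Define the $G$-invariant set
\[
Q:=\{x\in V_2\mid L(2)x=0,\ x\times x\in\CC\om\}.
\]
\end{nota}

\begin{lem}\label{planes}
In cases {\rm (a)} and {\rm (c)}, $Q=S_0$. In case {\rm (b)}, $Q$ is the union of
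$S_0$ and the two planes ${\rm span}\{\al_1\al_2,\ y_1\pm y_2\}$.
\end{lem}

\begin{proof}
By (R3), $L(2)x=0$ means that $x=p+\sum c_iy_i$ with $p\in S_0$. A traceless
$2\times2$ matrix has scalar square, so $p\times p\in\CC\om$. Also
$p\times y_i=\mu_iy_i$, where $\mu_i=\frac14{\rm tr}(p\,\al_i^2)$. In (b) and (c)
the matrix $\sum\al_i^2$ is scalar, so $\sum\mu_i=0$. By (R5), $x\in Q$ if and
only if
\[
\sum_i c_i^2\al_i^2\in\CC\om
\qquad\hbox{and}\qquad
\sum_i c_i\mu_iy_i+\sum_{i<j}c_ic_j\,y_i\times y_j=0 .
\]

In (a), the first condition makes all $c_i$ zero.

In (c), the first condition says $c_1^2=c_2^2=c_3^2$. We have $y_1\times y_2=y_3$
and cyclically. So the coefficient of $y_i$ in the second condition, multiplied by
$c_i$, gives $c_1^2\mu_i+c_1c_2c_3=0$. Summing over $i$ gives $c_1c_2c_3=0$, so
all $c_i$ are zero.

In (b), $y_1\times y_2=0$ and $\mu_2=-\mu_1$, so the conditions are $c_2=\pm c_1$
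and $c_1\mu_1=0$. Finally, $\mu_1=0$ means that $p\in\CC\al_1\al_2$.
\end{proof}

\subsection{The groups}

\begin{prop}\label{rootless}
If $L_1=\emptyset$ and $L\not\cong\sqrt2A_1^2$, then $G=I$.
\end{prop}

\begin{proof}
The group $G$ preserves $\CC\om+Q=S$. Use Lemma \ref{stab}(ii).
\end{proof}

\begin{rem}
If $m=2$ in (a), then $I$ is a nonabelian group of order 8 containing the four
group $D$, so $I\cong Dih_8$. In (c), $I=D\rtimes Sym_3\cong Sym_4$.
\end{rem}

\begin{prop}\label{square}
If $L\cong\sqrt2A_1^2$, then $G\cong Sym_4\times\ZZ_2$.
\end{prop}

\begin{proof}
The group $G$ permutes the three planes of Lemma \ref{planes}. The stabilizer of
$S_0$ is $I$, which has order 16. Hence $|G|\le48$.

Use Notation \ref{octa}. Write $L=\ZZ(r+s)+\ZZ(r-s)$ with $r,s$ orthogonal roots.
Then $V_L$ is the subalgebra of $V_{A_1^2}=U\otimes U$ fixed by $\chi\otimes\chi$,
so $V$ is the subalgebra fixed by $\{e\otimes e\mid e\in E\}$. This four group is
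normalized by
\[
e\otimes1\ \ (e\in E),\qquad g\otimes g\ \ (g\in\Sigma),\qquad
\hbox{the flip of the two factors},
\]
so all these act on $V$. The first two kinds induce on the three vectors
$f_i\otimes f_i\in V_2$ the even sign changes and all permutations, which
generate $Sym_4$. They fix $\om_U\otimes\vac$ and $\vac\otimes\om_U$, where $\om_U$
is the Virasoro element of $U$. The flip fixes the $f_i\otimes f_i$ and
interchanges these last two vectors. So a subgroup of $G$ maps onto
$Sym_4\times\ZZ_2$. As $|G|\le48$, the result follows, and the listed elements
generate $G$.
\end{proof}

\section{$Aut(V_L^+)$, for $L_1\ne\emptyset$}

Here $V_1$ has a basis consisting of one $v_r$ for each pair of roots $\pm r$. By
(R6), an automorphism which sends $v_r$ to $\pm v_r$ fixes $r^2=-(v_r)_{-1}v_r$.

\subsection{$L$ has two independent roots}

\begin{prop}\label{a2}
If $L\cong A_2$, then $G=N\cong PSL(2,\CC)$.
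\end{prop}

\begin{proof}
By (R6), $V_1$ is a perfect Lie algebra of dimension 3, so it is $sl(2,\CC)$. Its
automorphism group is $PSL(2,\CC)$, and $N$ induces all of it. If $\si\in G$ is
trivial on $V_1$, then it fixes the three elements $r^2$, which span $S$. So
$\si\in D$ by Lemma \ref{stab}(i). This character is trivial on the roots, so
$\si=1$.
\end{proof}

\begin{rem}
We also recover the isomorphism of \cite{DG2} between $V_{A_2}^+$ and the simple
affine VOA of $sl(2,\CC)$ at level 4. By Lemma \ref{irr} and (R4), $V$ is simple,
and the subalgebra generated by $V_1$, which contains $S$, is all of $V$. By
(R6), $(v_r)_0$ has eigenvalues $0,\pm i$ on $V_1$. So $u=2iv_r$ is a coroot, and
$u_1u=8\cdot\vac$ gives level 4.
\end{rem}

\begin{prop}\label{a1a1}
If $L\cong A_1^2$, then $V\cong V_K$ with $K\cong\sqrt2A_1^2$, and
$G=NI\cong(\CC^\times)^2.Dih_8$.
\end{prop}

\begin{proof}
In $V_L=U\otimes U$, the involutions $\theta\otimes\theta$ and $\chi\otimes\chi$
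are conjugate, and the second has fixed points $V_K$. So $V\cong V_K$.

We find $Aut(V_K)$ as in \cite{DN1}. An automorphism $\si$ acts on $(V_K)_1=H$ as
an isometry $g$ and permutes the joint eigenspaces $M(1)\otimes e^\al$ of the
$h(0)$. Hence $g\in O(K)\cong Dih_8$. If $g=1$, then $\si$ commutes with all
$h(m)$, so it is a scalar on each $M(1)\otimes e^\al$. By (R2) these scalars form
an element of $Hom(K,\CC^\times)$, which is the torus $N$. Thus
$N\cong(\CC^\times)^2$ and $G/N$ embeds in $Dih_8$ by its action on $V_1$. Finally,
$I$ induces all eight signed permutations of the basis $v_r,v_s$ of $V_1$, where
$r,s$ are orthogonal roots of $L$.
\end{proof}

\subsection{$L$ has one pair of roots}

\begin{prop}\label{oneroot}
If $L_1=\{\pm r\}$, then $G=ND$, and its structure is as in Theorem
{\rm\ref{main}(B)(5)}.
\end{prop}

\begin{proof}
Let $0\ne s\in L$ be orthogonal to $r$, and put $\rho_t:=\exp(t(v_r)_0)$, so that
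$N=\{\rho_t\mid t\in\CC\}$. Let $\si\in G$. Since $V_1=\CC v_r$ and
$(v_r)_1v_r\ne0$, we have $\si v_r=\pm v_r$. So $\si$ fixes $r^2$. It fixes $\om$,
hence also $s^2$. It remains to deal with $rs$.

The space $V_2$ is spanned by the following eigenvectors of $\frac14o(r^2)$:
\[
\begin{array}{c|cccccc}
\hbox{vector}&r^2&rs&s^2&r(-1)w_r&s(-1)w_r&v_\al\ (\al\in L_2)\\ \hline
\hbox{eigenvalue}&2&1&0&2&1&(r,\al)^2/4
\end{array}
\]
If $(r,\al)=\pm2$, then $\al\mp r$ is a root orthogonal to $r$, which is excluded.
So the 1-eigenspace is spanned by $rs$ and $s(-1)w_r$, and
$\si(rs)=a\,rs+b\,s(-1)w_r$ for some $a,b$. For this vector $x$ we have
$x_3x=2(s,s)(a^2+b^2)\vac$, so $a^2+b^2=1$. By (R6),
\begin{equation}\label{rot}
\rho_t(rs)=\cos2t\;rs-\sin2t\;s(-1)w_r .
\end{equation}
Hence $\si(rs)=\rho_t(rs)$ for some $t\in\CC$. Now $\rho_t^{-1}\si$ fixes $r^2$,
$rs$ and $s^2$, so it lies in $D$ by Lemma \ref{stab}(i). Thus $G=ND$.

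The algebra $(V_{\ZZ r})_1\cong sl(2,\CC)$ integrates to an action of $SL(2,\CC)$ on
$V_L$. In this algebra $v_r$ is conjugate to $i\,r(-1)$. So $N\cong\CC^\times$, and
$\rho_\pi$ is the action of the central element, namely the character
$\al\mapsto(-1)^{(r,\al)}$. As $D$ fixes $rs$, equation (\ref{rot}) gives
$N\cap D=\langle\rho_\pi\rangle$.

Since $r$ is primitive, $D=\langle\lambda_+\rangle\times\langle\lambda_-\rangle$
with $\lambda_\pm(r)=\pm1$. Here $\lambda_+$ centralizes $N$ and $\lambda_-$
inverts it. If $\ZZ r$ is an orthogonal summand, that is, if $(r,L)=2\ZZ$, then
$\rho_\pi=1$ and $G=(N\rtimes\langle\lambda_-\rangle)\times\langle\lambda_+\rangle$.
Otherwise $\rho_\pi=\lambda_+$ and $G=N\rtimes\langle\lambda_-\rangle$.
\end{proof}

This completes the proof of Theorem \ref{main} for $n\ge2$.

\section{Appendix: Rank one}

Let $L=\ZZ\al$ with $(\al,\al)=2k\ge6$, and let $h\in H$ have norm 1. As in
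\cite{DG1}, we use the primary vectors of degree 4. Let
$R:={\rm span}\{L(-4)\vac,L(-2)^2\vac\}$, which $G$ fixes pointwise. Then
$M(1)^+_4=R\oplus\CC J$, where
\[
J:=h(-1)^4\vac-2h(-3)h(-1)\vac+\tfrac32h(-2)^2\vac
\]
spans the primary vectors of $M(1)^+_4$. We have $o(J)v_\al=(4k^2-k)v_\al$.

\begin{lem}\label{stab1}
The stabilizer of $\CC J$ in $G$ is $I=D\cong\ZZ_2$.
\end{lem}

\begin{proof}
Let $\cA$ now be generated by the modes of $\om$ and $M(1)^+_4$. It contains the
diagonal operator
\[
d:=o(h(-2)^2\vac)=h(0)^2+2\sum_{m>0}(1-m^2)h(-m)h(m),
\]
which satisfies $[d,h(a)]=2(a^3-a)h(a)$. For $c\ne0$, the term $h(a)h(b)$ of
$L(c)=\frac12\sum_{a+b=c}h(a)h(b)$ shifts the eigenvalue of $d$ by
$2(c^3-c-3abc)$, and this number determines $\{a,b\}$. So Lemma \ref{split} holds
for $\cA$, and Lemma \ref{irr} follows as before.

If $\si J\in\CC J$, then $\si$ normalizes the action of $\cA$. It therefore permutes
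the $V(m\al)$, $m\ge0$, and preserves each, as their lowest weights differ. So
$\si v_\al\in\CC v_\al$, and $o(J)v_\al\ne0$ forces $\si J=J$. Now $\si$ commutes with
$\cA$, and the proof of Lemma \ref{stab}(i) gives $\si\in D$.
\end{proof}

\begin{prop}
If $k\ne4$, then $G=I$. If $k=4$, then $G\cong Sym_3$.
\end{prop}

\begin{proof}
If $k\ne4$, then $J$ spans the primary vectors of $V_4$; for $k=3$, note that
$V(\al)_4$ is spanned by $L(-1)v_\al$, which is not primary. So Lemma \ref{stab1}
applies to all of $G$.

Let $k=4$. The primary vectors of $V_4$ are the $x=aJ+bv_\al$. We have
$J_3J\equiv cJ\pmod R$ for some $c$, and $J_3v_\al=(v_\al)_3J=60v_\al$ by skew
symmetry. By (R2),
\[
(v_\al)_3v_\al=\Bigl(\tfrac{16}3h(-1)^4+\tfrac{16}3h(-3)h(-1)+2h(-2)^2\Bigr)\vac
\equiv\tfrac{20}9J\pmod R .
\]
So $x_3x\in\CC x+R$ if and only if $b\,(ca^2+\frac{20}9b^2-120a^2)=0$. This nonzero
cubic defines at most three lines. They include $\CC J$ and are permuted by $G$,
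so $|G|\le6$.

In Notation \ref{octa}, take $\al=2r$. Then $V=U^E$, so $\Sigma/E\cong Sym_3$ acts
on $V$. The highest weight vector $e^{2r}\in U$ generates the 5-dimensional
irreducible $SO(3,\CC)$-module, that of traceless symmetric $3\times3$ matrices. Its
$E$-fixed points are the diagonal ones, on which $Sym_3$ acts faithfully. Hence
$G\cong Sym_3$.
\end{proof}

\section{Appendix: Formulas for products}\label{rules}

The first two rules are part of the construction of $V_L$ \cite{FLM}. The others
are read off from them and from skew symmetry.

\begin{itemize}
\item[(R1)] $(hh')_{c+1}=\sum_{a+b=c}:\!h(a)h'(b)\!:$. In particular,
\[
o(h^2)=h(0)^2+2\sum_{m>0}h(-m)h(m).
\]

\item[(R2)] For $\al,\be\in L$,
\[
Y(e^\al,z)e^\be=\ep(\al,\be)\,z^{(\al,\be)}
\exp\Bigl(\sum_{m>0}\frac{\al(-m)}{m}z^m\Bigr)e^{\al+\be}.
\]

\item[(R3)] $h^2\times h'^2=4(h,h')hh'$ and $o(h^2)v_\al=(h,\al)^2v_\al$. Also
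$L(2)h^2=(h,h)\vac$ and $L(2)v_\al=0$.

\item[(R4)] For $j=-(\al,\be)-1$, the coefficient of $e^{\al+\be}$ in
$(v_\al)_jv_\be$ is a positive multiple of $\ep(\al,\be)$.

\item[(R5)] Let $\al,\be\in L_2$ and $p\in S$. Then $v_\al\times p=p\times v_\al$ and
$v_\al\times v_\al=\al^2$. The product $v_\al\times v_\be$ is
$\ep(\al,\be)v_{\al+\be}$ if $(\al,\be)=-2$, and 0 if $|(\al,\be)|\le1$.

\item[(R6)] For a root $r$,
\begin{gather*}
(v_r)_1v_r=-2\cdot\vac,\qquad (w_r)_1w_r=2\cdot\vac,\qquad (v_r)_{-1}v_r=-r^2,\\
(v_r)_0\,r(-1)=-2w_r,\qquad (v_r)_0w_r=2r(-1).
\end{gather*}
If $r'$ is a root with $(r,r')=-1$, then $(v_r)_0v_{r'}=\ep(r,r')v_{r+r'}$.
\end{itemize}

\end{document}
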